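\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{THM}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Rm}{Remark}
\newtheorem*{Ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^2}

\title{A polygon from a map: a short proof of the\\ Los--Viana Bedoya theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{J. Los and N. Viana Bedoya proved that certain discontinuous circle maps of constant slope are orbit equivalent to surface groups acting by piecewise affine homeomorphisms. We give a short proof of their theorem. A Fuchsian group is read off from the combinatorics of the map, and the conjugacy is found as the solution of a linear equation. The proof also gives an explicit equation for the slope.}
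\end{abstract}

\section{Introduction}

This paper concerns maps $\Phi:S^1\to S^1$ that are expanding homeomorphisms on each of finitely many intervals and are discontinuous at their endpoints, the \emph{cutting points}. The question is when such a map has the same orbits as a Fuchsian group.

The passage from groups to maps goes back to R. Bowen and C. Series \cite{BS}. They start with a fundamental polygon whose sides extend to geodesics of the tiling, and they apply each side pairing on an arc of $\partial\Hy$ lying beyond the corresponding side. The construction was developed in \cite{AF}, and in \cite{KU} with movable cutting points. Versions for geometric presentations of surface groups are studied in \cite{Los,AJLM}.

J. Los and N. Viana Bedoya \cite{LV} found a converse. Their hypotheses, stated precisely in \S\ref{class}, are of three kinds:

\smallskip
\noindent$\bullet$ (E+) and (E$-$) prescribe the intervals first visited by the right and left orbits of each cutting point.

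\noindent$\bullet$ (EC) says that these two orbits then meet.

\noindent$\bullet$ (CS-$\lambda$) provides a coordinate on $S^1$ in which $\Phi$ has constant slope $\lambda>1$.

\begin{THM}[Los--Viana Bedoya]
If an orientation preserving piecewise homeomorphism $\Phi$ of $S^1$ satisfies {\rm (EC), (E+), (E$-$)} and {\rm (CS-$\lambda$)}, then there is a discrete group $G_\Phi<{\rm Homeo}^+(S^1)$ with the following properties.
\begin{enumerate}
\item $G_\Phi$ is orbit equivalent to $\Phi$.
\item $G_\Phi$ is topologically conjugate to the boundary action of a torsion-free Fuchsian group.
\item In the coordinate given by {\rm (CS-$\lambda$)}, the elements of $G_\Phi$ are piecewise affine with slopes in $\lambda^{\Z}$. The number $\lambda$ is an algebraic integer.
\end{enumerate}
\end{THM}

As in \cite{BS,LV}, orbit equivalence allows finitely many exceptional pairs of points. Here, as in the proof in \cite[\S6]{LV}, these are the pairs formed by a breaking point of a generator and its image; see Definition \ref{defOE}. An exception propagates along orbits, and the Appendix shows that this really happens for the group of \cite{LV}.

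The proof in \cite{LV} first obtains the generators as limits of families of diffeomorphisms. It then constructs a Gromov hyperbolic graph and a geometric action on it. Finally it identifies the group, either by the convergence group theorem of Tukia, Gabai and Casson--Jungreis or by means of a planar 2-complex.

We need none of these steps, because we begin with the Fuchsian group. The combinatorics of $\Phi$ determines a hyperbolic polygon with side pairings $T_j$ (\S\ref{polygon}). If $a_j$ is the $j$-th affine branch of $\Phi$, we look for a function $h$ with
$$h\circ T_j=a_j\circ h\quad\text{on the whole arc beyond the $j$-th side.}$$
Consecutive arcs overlap, so this system is overdetermined, and (EC) is the compatibility condition that makes it solvable. A maximum principle shows that the solution is monotone, and it is then the required conjugacy (\S\ref{conjugacy}). Adding up lengths of arcs gives an equation for $\lambda$. Orbit equivalence is proved in \S\ref{orbits}. Besides hyperbolic trigonometry and the contraction principle, the proof uses only Poincar\'e's polygon theorem and the minimality of a cocompact Fuchsian group on the circle.

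Several ingredients are borrowed. The polygon with an inscribed circle is the one in \cite[\S7.16]{Be}, and the use of the geodesics through its vertices comes from \cite{BS}. Finding a semi-conjugacy by a contraction is standard for expanding maps \cite{Sh}. The induction in \S\ref{orbits} is a condensed form of the one in \cite[\S6]{LV}, which follows \cite{BS}. Apart from \cite{LV}, the closest work is that of A. Abrams, S. Katok and I. Ugarcovici \cite{AKU}, which goes in the opposite direction. For the $(8g-4)$-gon of \cite{AF}, they show that a single homeomorphism conjugates all the boundary maps of \cite{KU} to maps of constant slope. Piecewise affine actions of surface groups were constructed earlier by \'E. Ghys \cite{Gh}.

\section{The maps and their lifts to $\R$}\label{class}

\subsection{The hypotheses}

The setting is that of \cite[\S2]{LV}, with the intervals numbered in cyclic order. Let $n=2N\ge 8$. Points $z_j$, $j\in\Z/n$, cut the circle into intervals $I_j=[z_j,z_{j+1})$. The restriction $\Phi_j$ of $\Phi$ to $I_j$ is an orientation preserving homeomorphism onto its image, and $\Phi_j(z_{j+1})$ denotes its limit at the right endpoint.

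We are also given an involution $\iota$ of $\Z/n$ with $\iota(j)\ne j,\,j\pm1$, and we put
$$\delta(j)=\iota(j)+1,\qquad \gamma(j)=\iota(j)-1 .$$
The cycle of $\delta$ through each $j$ is assumed to have even length $2k(j)\ge4$. The conditions are the following, for all $j$ and all $1\le m\le k(j)-1$:

\medskip
\noindent\begin{tabular}{ll}
{\bf (E+)} & $\Phi^{m-1}(\Phi_j(z_j))\in I_{\delta^m(j)}$,\\[2pt]
{\bf (E$-$)} & $\Phi^{m-1}(\Phi_{j-1}(z_j))\in I_{\gamma^m(j-1)}$,\\[2pt]
{\bf (EC)} & $\Phi^{k(j)-1}(\Phi_j(z_j))=\Phi^{k(j)-1}(\Phi_{j-1}(z_j))$,\\[2pt]
{\bf (CS-$\lambda$)} & $\Phi$ is conjugate in ${\rm Homeo}^+(S^1)$ to a map whose branches\\
& are all affine with the same slope $\lambda>1$.
\end{tabular}

\medskip
\noindent After this conjugacy we may assume that $S^1=\R/\Z$ and that each $\Phi_j$ is affine of slope $\lambda$.

\subsection{Elementary properties of the lifts}

From now on indices are integers. Lift the cutting points to an increasing sequence with $z_{j+n}=z_j+1$, and let $I_j=[z_j,z_{j+1})\subset\R$. Let $\bar\jmath$ be the integer in $(j-n,j)$ that represents $\iota(j)$, so that $\bar{\bar\jmath}=j-n$. We lift the two permutations by
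$$\delta(j)=\bar\jmath+1,\qquad\gamma(j)=\bar\jmath+n-1 .$$
These are bijections of $\Z$ commuting with $j\mapsto j+n$. We have $\delta^{-1}(j)=\overline{j-1}+n$, hence $\gamma(j-1)=\delta^{-1}(j)-1$.

When an index $j$ is fixed we write
$$k=k(j),\qquad j_m=\delta^m(j)\quad(m\in\Z).$$
Thus $k(j_m)=k$ and $\gamma^m(j-1)=j_{-m}-1$. Since $j_{-k}\equiv j_k \pmod n$, there is an integer $\sigma_j$ with
\begin{equation}\label{sigma}
j_{-k}=j_k+(\sigma_j+1)n .
\end{equation}
For any family $(f_i)_{i\in\Z}$ of maps of $\R$ we set $f_{j,0}={\rm id}$ and, for $m\ge0$,
$$f_{j,m+1}=f_{j_m}\circ f_{j,m},\qquad f_{j,-m-1}=f_{j_{-m}-1}\circ f_{j,-m}.$$
So $f_{j,m}$ follows the right itinerary of $z_j$, and $f_{j,-m}$ follows the left one.

Let $a_j:\R\to\R$ be the affine map of slope $\lambda$ that lifts $\Phi_j$ on $I_j$ and satisfies $a_j(z_j)\in I_{\delta(j)}$. It exists by (E+), and $a_{j+n}(x+1)=a_j(x)+1$. The next lemma contains all that we use about $\Phi$.

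\begin{Lemma}\label{lifts}
For every $j$:
\begin{enumerate}
\item[(a)] $\lambda\ge5$;
\item[(b)] $a_{j,m}(z_j)\in I_{j_m}$ and $a_{j,-m}(z_j)\in I_{j_{-m}-1}$ for $1\le m\le k-1$;
\item[(c)] $a_{j,-k}=a_{j,k}+\sigma_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\Phi_i$ is injective, $0<a_i(z_{i+1})-a_i(z_i)\le1$. So (E$-$) with $m=1$ forces $a_i(z_{i+1})\in I_{\gamma(i)}$. Hence $a_i([z_i,z_{i+1}])$ lies in
$$J_i=I_{\delta(i)}\cup I_{\delta(i)+1}\cup\dots\cup I_{\gamma(i)},$$
a union of $n-1$ consecutive intervals, and it covers all of them except possibly the first and the last. Summing lengths over $i$ modulo $n$ gives $\lambda\ge n-3$, which proves (a).

The set $J_i$ contains only one lift of each interval. So (b) follows from (E$\pm$) by induction on $m$.

By (b) and (\ref{sigma}),
\begin{align*}
a_{j,k}(z_j)&\in J_{j_{k-1}}\subset[z_{j_k},z_{j_k}+1),\\
a_{j,-k}(z_j)&\in J_{j_{1-k}-1}\subset[z_{j_{-k}}-1,z_{j_{-k}})=[z_{j_k},z_{j_k}+1)+\sigma_j .
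\end{align*}
By (EC) these two numbers differ by an integer, which must be $\sigma_j$. Both maps are affine of slope $\lambda^k$, so (c) follows.
\end{proof}

\section{Construction of a Fuchsian group from the permutations}\label{polygon}

We use two classical facts; see \cite[\S9.8]{Be} and \cite{K}.

\smallskip
\noindent$\bullet$ \emph{Poincar\'e's theorem.} Suppose that the sides of a compact convex polygon in $\Hy$ are paired, none with itself, by orientation preserving isometries, each of which moves the polygon off its own interior. If the angles in every vertex cycle add up to $2\pi$, then these isometries generate a discrete, torsion-free, cocompact group.

\noindent$\bullet$ \emph{Minimality.} Every orbit of a cocompact Fuchsian group in $\partial\Hy$ is dense.

\subsection{The polygon}

We use the disc model and identify $\partial\Hy$ with $\R/\Z$.

\begin{Lemma}\label{poly}
There is a compact convex $n$-gon with vertices $v_j$, in positive order, such that:
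\begin{enumerate}
\item[(a)] the angle at $v_j$ is $\pi/k(j)$;
\item[(b)] the sides $[v_j,v_{j+1}]$ and $[v_{\bar\jmath},v_{\bar\jmath+1}]$ have the same length;
\item[(c)] the geodesic $L_j$ through $v_j$ and $v_{j+1}$ runs from a point $P_j$ to a point $Q_{j+1}$, and these points have lifts to $\R$ with $P_j<Q_j<P_{j+1}$, $P_{j+n}=P_j+1$ and $Q_{j+n}=Q_j+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $0<\beta<\pi/2$ define $\alpha_j\in(0,\beta)$ by $\sin\alpha_j=\sin\beta\,\cos\frac{\pi}{2k(j)}$. As $\beta$ goes from $0$ to $\pi/2$, the sum $\sum_{j=1}^n2\alpha_j$ goes from $0$ to $\sum(\pi-\pi/k(j))\ge n\pi/2>2\pi$. Fix $\beta$ so that this sum is $2\pi$.

Place arcs $[P_j,Q_{j+1}]$ of angular length $2\beta$ around the circle, with an angle $2\alpha_j$ between the midpoints of the arcs $j-1$ and $j$. Since $\sin\alpha_j\ge\sin\beta/\sqrt2>\sin(\beta/2)$, we have $\beta<2\alpha_j<2\beta$. So consecutive arcs overlap, and neither reaches the midpoint of the other. This gives the order in (c). The geodesics $L_j$ joining $P_j$ to $Q_{j+1}$ therefore bound a compact convex polygon with vertices $v_j=L_{j-1}\cap L_j$.

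Each $L_j$ is at distance $\rho$ from the centre $O$, where $\cosh\rho\,\sin\beta=1$. Consider the right triangle formed by $O$, $v_j$ and the foot of the perpendicular from $O$ to $L_j$, or to $L_{j-1}$. It has a leg $\rho$ and the angle $\alpha_j$ at $O$. Its angle $\theta$ at $v_j$ satisfies $\cos\theta=\cosh\rho\,\sin\alpha_j=\cos\frac\pi{2k(j)}$, which gives (a). Its other leg $t_j$ depends only on $k(j)$, and the side $[v_j,v_{j+1}]$ has length $t_j+t_{j+1}$. Since $k(\bar\jmath+1)=k(j)$ and $k(\bar\jmath)=k(j+1)$, we get (b).
\end{proof}

Let $T_j$ be the orientation preserving isometry taking $v_j$ to $v_{\bar\jmath+1}$ and $v_{j+1}$ to $v_{\bar\jmath}$. The vertex cycles are the cycles of $\delta$, so each has total angle $2k\cdot\pi/k=2\pi$. By Poincar\'e's theorem, the $T_j$ generate a torsion-free cocompact Fuchsian group $\Gamma$.

\subsection{The action at infinity}

The isometry $T_j$ maps $L_j$ to $L_{\bar\jmath}$ with the direction reversed. We also write $T_j$ for the lift to $\R$ of its boundary map that satisfies
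\begin{equation}\label{T}
T_j(P_j)=Q_{\bar\jmath+1},\qquad T_j(Q_{j+1})=P_{\bar\jmath}+1 .
\end{equation}
These lifts satisfy $T_{j+n}=T_j$ and $T_{\bar\jmath}=T_j^{-1}$. Put $\Delta_j=[P_j,Q_{j+1}]$.

Draw $2k$ equally spaced rays from $v_j$, one of them towards $P_j$. List the lifts of their endpoints in increasing order as $\omega_j^i$, $i\in\Z$, with $\omega_j^0=P_j$. Then $\omega_j^{i+2k}=\omega_j^i+1$ and $\omega_{j+n}^i=\omega_j^i+1$. The geodesics $L_{j-1}$ and $L_j$ cross at $v_j$ with angle $\pi/k$, so
\begin{equation}\label{omega}
[P_j,Q_j]=[\omega_j^0,\omega_j^1],\qquad\Delta_j=[\omega_j^0,\omega_j^k],\qquad\Delta_{j-1}=[\omega_j^{1-k},\omega_j^1].
\end{equation}

\begin{Lemma}\label{sectors}
For every $j$:
\begin{enumerate}
\item[(a)] $T_{j,m}(\omega_j^i)=\omega_{j_m}^{i+m}$ for all $i,m\in\Z$;
\item[(b)] $T_{j,m}[P_j,Q_j]\subset\Delta_{j_m}$ and $T_{j,-m}[P_j,Q_j]\subset\Delta_{j_{-m}-1}$ for $0\le m\le k-1$;
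\item[(c)] $T_{j,-k}=T_{j,k}+\sigma_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The isometries $T_j$ and $T_{j-1}$ send $v_j$ to $v_{j_1}$ and to $v_{j_{-1}}$ respectively. By (\ref{T}), $T_j(\omega_j^0)=\omega_{j_1}^1$ and $T_{j-1}(\omega_j^1)=\omega_{j_{-1}}^0$. Isometries preserve angles, so (a) holds for $m=\pm1$, and then for all $m$ by induction. Statement (b) follows from (a) and (\ref{omega}).

By (a) and (\ref{sigma}), $T_{j,-k}(\omega_j^i)=\omega_{j_k}^{i-k}+\sigma_j+1=T_{j,k}(\omega_j^i)+\sigma_j$. Two M\"obius maps that agree at $2k\ge4$ points are equal, which gives (c).
\end{proof}

\section{A piecewise affine action of $\Gamma$}\label{conjugacy}

\subsection{A linear equation}

Let $\mathcal H$ be the set of functions $h:\R\to\R$ such that $h-{\rm id}$ is bounded and $1$-periodic. It is complete for the uniform distance.

\begin{Prop}\label{solve}
There is $h\in\mathcal H$ such that, for every $j$,
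\begin{equation}\label{main}
h\circ T_j=a_j\circ h\quad\text{on }\Delta_j .
\end{equation}
\end{Prop}

\begin{proof}
Send $h\in\mathcal H$ to the function that equals $a_j^{-1}\circ h\circ T_j$ on each $[P_j,P_{j+1})$. This is a contraction of $\mathcal H$ with ratio $1/\lambda$. Let $h$ be its fixed point, and consider the errors
$$E_j=h\circ T_j-a_j\circ h\quad\text{on }\Delta_j,\qquad e=\sup_j\,\sup_{\Delta_j}|E_j| .$$
By periodicity $e<\infty$, and each $E_j$ vanishes on $[P_j,P_{j+1})$. So it remains to estimate $E_{j-1}(\xi)$ for $\xi\in[P_j,Q_j]$. Note that $E_j(\xi)=0$ there, because $Q_j<P_{j+1}$.

Put $\xi_m=T_{j,m}(\xi)$. By Lemma \ref{sectors}(b) we can telescope along both itineraries:
\begin{align*}
h(\xi_k)-a_{j,k}(h(\xi))&=\sum_{m=0}^{k-1}\lambda^{k-1-m}E_{j_m}(\xi_m),\\
h(\xi_{-k})-a_{j,-k}(h(\xi))&=\sum_{m=0}^{k-1}\lambda^{k-1-m}E_{j_{-m}-1}(\xi_{-m}).
\end{align*}
The left sides are equal, by Lemmas \ref{lifts}(c) and \ref{sectors}(c). Isolating the terms with $m=0$, we obtain
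$$|E_{j-1}(\xi)|\le2e\sum_{m\ge1}\lambda^{-m}=\frac{2e}{\lambda-1}\le\frac e2 .$$
Hence $e\le e/2$, and $e=0$.
\end{proof}

We record two consequences of (\ref{main}). By Lemma \ref{sectors}(b),
\begin{equation}\label{chain}
h\circ T_{j,m}=a_{j,m}\circ h\quad\text{on }[P_j,Q_j],\ \text{for }|m|\le k .
\end{equation}
Also $T_{\bar\jmath}=T_j^{-1}$ maps $\Delta_{\bar\jmath}$ onto $[Q_{j+1}-1,P_j]$, so (\ref{main}) for $\bar\jmath$ reads
\begin{equation}\label{back}
h\circ T_j=a_{\bar\jmath}^{-1}\circ h\quad\text{on }[Q_{j+1}-1,P_j].
\end{equation}
Together, (\ref{main}) and (\ref{back}) describe $h\circ T_j$ on a full period.

\subsection{The solution is a homeomorphism}

Put $p_j=h(P_j)$ and $q_j=h(Q_j)$.

\begin{Lemma}\label{cuts}
For every $j$ we have $p_j\le z_j<q_j$.
\end{Lemma}

\begin{proof}
By Lemma \ref{sectors}(a), (\ref{omega}) and (\ref{chain}),
$$a_{j,1-k}(p_j)=p_c,\qquad a_{j,k-1}(q_j)=q_d,\qquad\text{where }c=j_{1-k}-1,\ \ d=j_{k-1}+1 .$$
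By Lemma \ref{lifts}(b), $a_{j,1-k}(z_j)\ge z_c$ and $a_{j,k-1}(z_j)<z_d$. Subtracting,
\begin{equation}\label{ineq}
\lambda^{k-1}(z_j-p_j)\ge z_c-p_c,\qquad\lambda^{k-1}(q_j-z_j)>q_d-z_d .
\end{equation}
The sequence $z_j-p_j$ is periodic. At an index where it takes its minimum $u$, the first inequality gives $\lambda^{k-1}u\ge u$, so $u\ge0$. In the same way the minimum of $q_j-z_j$ is positive.
\end{proof}

\begin{Prop}\label{homeo}
The function $h$ is an increasing homeomorphism of $\R$.
\end{Prop}

\begin{proof}
\emph{Monotonicity.} Let $M=\sup\{h(\xi)-h(\eta):\xi\le\eta\}$, so that $0\le M<\infty$. If $\xi\le\eta$ lie in the same $\Delta_j$, then (\ref{main}) gives
$$h(\xi)-h(\eta)=\lambda^{-1}\big(h(T_j\xi)-h(T_j\eta)\big)\le M/\lambda .$$
For arbitrary $\xi\le\eta$, choose $i$ and $j$ with $\xi\in[P_{i-1},P_i]$ and $\eta\in[Q_j,Q_{j+1}]$. If $i>j$, both points lie in $\Delta_j$. If $i\le j$, then $p_i\le z_i\le z_j<q_j$ by Lemma \ref{cuts}, and so
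$$h(\xi)-h(\eta)\le\big(h(\xi)-h(P_i)\big)+\big(h(Q_j)-h(\eta)\big)\le2M/\lambda .$$
Thus $M\le2M/\lambda$, and $M=0$.

\emph{Continuity.} Every point $\xi$ is interior to some $\Delta_j$, and the jump of $h$ at $T_j\xi$ is $\lambda$ times its jump at $\xi$. All jumps are at most $1$, so all are zero.

\emph{Injectivity.} Let $U$ be the open set of points near which $h$ is constant. It is $1$-periodic, and it is invariant under every $T_j$ by (\ref{main}) and (\ref{back}). Since $h(\xi+1)=h(\xi)+1$, we have $U\neq\R$. By minimality, $U$ is empty.
\end{proof}

\subsection{The group $G_\Phi$}

The map $h$ induces a homeomorphism $\partial\Hy\to S^1$. We define
$$G_\Phi=h\,\Gamma\,h^{-1},\qquad\varphi_j=h\circ T_j\circ h^{-1},\qquad D_j=h(\Delta_j)=[p_j,q_{j+1}].$$
By (\ref{main}) and (\ref{back}),
\begin{equation}\label{phi}
\varphi_j=a_j\ \text{ on }D_j,\qquad\varphi_j=a_{\bar\jmath}^{-1}\ \text{ on }[q_{j+1}-1,p_j].
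\end{equation}
By Lemma \ref{cuts} we have $I_j\subset D_j$, so $\varphi_j$ extends the branch $\Phi_j$.

\begin{theo}\label{group}
The group $G_\Phi$ is discrete and is conjugate to the boundary action of $\Gamma$. Its elements are piecewise affine with slopes in $\lambda^\Z$. The number $\lambda$ is an algebraic integer, and satisfies
\begin{equation}\label{slope}
\lambda+1+\sum_{j=1}^n\frac1{1+\lambda+\dots+\lambda^{k(j)-1}}=n .
\end{equation}
\end{theo}

\begin{proof}
Uniform convergence on the circle induces the usual topology on ${\rm PSL}_2(\R)$. So $\Gamma$, and hence $G_\Phi$, is discrete in ${\rm Homeo}^+(S^1)$. The statement on slopes follows from (\ref{phi}).

Since $\varphi_j$ has degree one, $\lambda|D_j|+\lambda^{-1}(1-|D_j|)=1$, that is, $|D_j|=1/(\lambda+1)$. Put $w_j=q_j-p_j$. Then $|D_j|=(p_{j+1}-p_j)+w_{j+1}$, so
$$\frac n{\lambda+1}=1+\sum_{j=1}^nw_j .$$
On the other hand, $\Delta_j$ is tiled by the intervals $[\omega_j^m,\omega_j^{m+1}]$ with $0\le m\le k-1$. The $m$-th one is $T_{i,m}[P_i,Q_i]$ for $i=j_{-m}$. By (\ref{chain}),
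$$\frac1{\lambda+1}=\sum_{m=0}^{k-1}\lambda^mw_{j_{-m}} .$$
Divide by $1+\lambda+\dots+\lambda^{k-1}$ and sum over $j$ modulo $n$. Since $\delta$ permutes the indices and preserves $k$, the right side becomes $\sum w_j$. Comparing the two expressions for $\sum w_j$ gives (\ref{slope}). Clearing denominators in (\ref{slope}) yields a monic polynomial equation with integer coefficients.
\end{proof}

\begin{Rm}
The map $h^{-1}\circ\Phi\circ h$ is a boundary map of $\Gamma$ of the kind studied in \cite{KU,AKU}: it equals $T_j$ on $[A_j,A_{j+1})$, where $A_j=h^{-1}(z_j)\in[P_j,Q_j)$. For $n=8g-4$ and $k\equiv2$, equation (\ref{slope}) becomes $(\lambda+1)^2=(8g-4)\lambda$, as found in \cite{AKU}.
\end{Rm}

\section{Orbit equivalence}\label{orbits}

Write $x\sim y$ if $\Phi^r(x)=\Phi^s(y)$ for some $r,s\ge0$. This is an equivalence relation on $S^1$, whose classes are the \emph{grand orbits}. We use the same symbol for lifts to $\R$.

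\begin{definition}\label{defOE}
A group $G$ acting on $S^1$ is \emph{orbit equivalent} to $\Phi$ if its orbit relation is the equivalence relation generated by $\sim$ and finitely many \emph{exceptional pairs}.
\end{definition}

In that case all but finitely many $G$-orbits are grand orbits, and each of the others is a finite union of grand orbits.

\begin{Lemma}\label{interior}
If $x$ is interior to $D_j$, then $x\sim\varphi_j(x)$.
\end{Lemma}

\begin{proof}
This is clear for $x\in I_j$. So it suffices to rule out the following two kinds of pairs $(j,x)$:

\smallskip
\noindent$\bullet$ \emph{left failures}, where $p_j<x<z_j$ and $x\not\sim\varphi_j(x)$, with \emph{depth} $x-p_j$;

\noindent$\bullet$ \emph{right failures}, where $z_j\le x<q_j$ and $x\not\sim\varphi_{j-1}(x)$, with \emph{depth} $q_j-x$.

\smallskip
\noindent Depths lie in $(0,1)$. It is therefore enough to produce, from any failure, another one that is at least $\lambda$ times as deep.

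Let $(j,x)$ be a failure. Since $z_{j-1}<q_{j-1}<p_j$ and $q_j<p_{j+1}\le z_{j+1}$, we have $x\in I_{j-1}\cup I_j$. For $|m|\le k$ put $x_m=a_{j,m}(x)$, which equals $\varphi_{j,m}(x)$ by (\ref{chain}). Lemma \ref{lifts}(c) gives $x_k\sim x_{-k}$. By Lemma \ref{sectors}(a), $x_m$ lies strictly between $h(\omega_{j_m}^m)$ and $h(\omega_{j_m}^{m+1})$. Hence
\begin{equation}\label{sides}
x_m>q_{j_m}>z_{j_m}\quad\text{and}\quad x_{-m}<p_{j_{-m}}\le z_{j_{-m}}\qquad(1\le m\le k-1).
\end{equation}

\emph{Left failure.} For $1\le m\le k-1$ we have $x_m<a_{j,m}(z_j)$, so $x_m\in I_{j_m}$ by (\ref{sides}) and Lemma \ref{lifts}(b). Thus $x_1\sim x_k\sim x_{-k}$. Also $x\sim x_{-1}$, since $x\in I_{j-1}$. As $x\not\sim x_1$, there is $m$ with $1\le m\le k-1$ such that
$$x_{-m}\not\sim x_{-m-1}=\varphi_i(x_{-m}),\qquad i=j_{-m}-1 .$$
Then $x_{-m}\notin I_i$, so $x_{-m}<z_i$ by (\ref{sides}). Lemma \ref{sectors}(b) gives $a_{j,-m}(p_j)\in D_i$, so $x_{-m}-p_i\ge\lambda^m(x-p_j)$. Hence $(i,x_{-m})$ is a left failure of the required depth.

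\emph{Right failure.} For $1\le m\le k-1$ we have $x_{-m}\ge a_{j,-m}(z_j)$, so $x_{-m}\in I_{j_{-m}-1}$ by (\ref{sides}) and Lemma \ref{lifts}(b). Thus $x_{-1}\sim x_{-k}\sim x_k$. Also $x\sim x_1$, since $x\in I_j$. So there is $m$ with $1\le m\le k-1$ such that
$$x_m\not\sim x_{m+1}=\varphi_{i-1}(x_m),\qquad i=j_m+1 .$$
Then $x_m\ge z_i$ by (\ref{sides}). Since $a_{j,m}(q_j)\in D_{i-1}$, we get $q_i-x_m\ge\lambda^m(q_j-x)$. Hence $(i,x_m)$ is a right failure of the required depth.
\end{proof}

\begin{theo}\label{OE}
The group $G_\Phi$ is orbit equivalent to $\Phi$, with the $n$ exceptional pairs $(p_j,\varphi_j(p_j))$.
\end{theo}

\begin{proof}
We work on $S^1$. Each branch of $\Phi$ is the restriction of a generator, so each grand orbit lies in a $G_\Phi$-orbit. Conversely, consider a pair $(x,\varphi_j(x))$. If $x$ is interior to $D_j$, Lemma \ref{interior} applies. If $x\notin D_j$, then $y=\varphi_j(x)$ is interior to $D_{\bar\jmath}$, and $y\sim\varphi_{\bar\jmath}(y)=x$. If $x=p_j$, the pair is exceptional. If $x=q_{j+1}$, then $\varphi_j(x)=p_{\bar\jmath}$, and we have the exceptional pair of index $\bar\jmath$ in reverse order.
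\end{proof}

Theorems \ref{group} and \ref{OE} together prove the Theorem of the introduction.

\section{Appendix: the exceptional pairs}

This section is not used above. It explains why Definition \ref{defOE} counts the exceptional pairs as generators of a relation. The definition in \cite[\S6]{LV} speaks simply of finitely many pairs, and we show that the group of \cite{LV} need not satisfy it if every pair of points is counted.

A homeomorphism with exactly two affine pieces, of slopes $\lambda$ and $\lambda^{-1}$, is determined by its restriction to a subinterval of each piece. The generators of \cite[Definition 1]{LV} are of this form and extend $\Phi_j$ and $\Phi_{\iota(j)}^{-1}$. So they are our $\varphi_j$, and the two groups coincide.

\begin{Prop}
If none of the points in {\rm (E$-$)} is a cutting point, then $p_j\not\sim\varphi_j(p_j)$ for every $j$. Consequently, infinitely many pairs of points lie in one $G_\Phi$-orbit but in different grand orbits.
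\end{Prop}

\begin{proof}
The first inequality in (\ref{ineq}) is now strict, so every $I_i$ lies in the interior of $D_i$. Hence, whenever $x\sim y$, some element of $G_\Phi$ takes $x$ to $y$ and is affine near $x$. If $p_j\sim\varphi_j(p_j)$, then some element of the stabiliser of $p_j$ has different one-sided slopes at $p_j$.

However, by Lemma \ref{sectors}(a) and (\ref{omega}), $\varphi_{j,1-k}$ is affine of slope $\lambda^{k-1}$ near $p_j$ and sends $p_j$ to $p_c$, where $c=j_{1-k}-1$. The map $j\mapsto c$ is a permutation modulo $n$. Composing along its cycle gives a non-trivial element that fixes $p_j$ and is affine near it. The stabiliser of a boundary point in a Fuchsian group is cyclic, and the ratio of the one-sided slopes is a homomorphism from it to $\R_{>0}$. This homomorphism is therefore trivial, a contradiction. (See \cite{DEKK} for a much more general result of this kind.)

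The last assertion holds because grand orbits are infinite: every point has at least $n-3$ preimages.
\end{proof}

\begin{Ex}
Take $n=8$, $z_j=j/8$ and $\iota(j)=j+4$, so that $k\equiv4$. Let $\lambda\in(6,7)$ solve $(7-\lambda)(1+\lambda+\lambda^2+\lambda^3)=8$, and let $\Phi_j$ be the dilation of ratio $\lambda$ about the midpoint of $I_j$. With $\varepsilon=(7-\lambda)/16$ and $t_m=\varepsilon(1+\dots+\lambda^{m-1})$, we find for $1\le m\le4$ that
$$a_{j,m}(z_j)=z_{j-3m}+t_m,\qquad a_{j,-m}(z_j)=z_{j+3m}-t_m .$$
Here $0<t_1<t_2<t_3<1/8$ and $t_4=1/2$. So $\Phi$ satisfies the hypotheses of the Theorem and of the Proposition.
\end{Ex}

\end{document}
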